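# The Price of Coherence in Hierarchical and Grouped Time Series Reconciliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reconciliation makes forecasts add up, but with estimated weights it can make individual series less accurate. This paper determines how large that loss must be. For a hierarchy with $L$ levels, we construct a procedure that reconciles arbitrary forecasts with bounded errors and adds only $O(\log L)$ to the cumulative squared error of every series, measured in that series' own scale. The bound depends on neither the number of series nor the sample length, and its order is optimal for every hierarchy. Grouped structures behave differently: a square two-way table with $n$ series costs order $\log n$. We also obtain the minimax rate for hierarchies under moment conditions alone. Finally, for Gaussian errors with an arbitrary unknown covariance matrix, $T\ge CL$ observations yield an unbiased linear reconciliation that raises the expected squared error of no series by more than a factor $1+O(\log L\log T/T)$, however many series there are. Forecast combinations can therefore be estimated separately for each series, by any method, and made coherent afterward.

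## 1. Introduction

Organizations forecast the same quantity at several levels of aggregation, and different people act on different forecasts. A store manager orders stock using an item forecast, while a finance department budgets using the total. These forecasts should add up. Each user also expects that making them add up will not damage the particular forecast on which he or she relies.

When the forecast error covariance matrix is known, the two requirements are compatible. Minimum Trace (MinT) reconciliation (Wickramasuriya et al. 2019) is then at least as accurate as the base forecast at every series (Wickramasuriya 2021). Li et al. (2026) explain this through forecast combination. They show that MinT separates into one Bates–Granger (1969) combination for each bottom-level series.

In practice, the covariance matrix is unknown, and there may be far more series than past errors. The combinations must then be regularized, and the explanation breaks down. Li et al. (2026) show that joint and separate estimation can differ under penalization. In their labor force study, every reconciled forecast of the total has a root mean squared error almost 9% or more above that of the base forecast. This leads to a basic question. If each series is forecast by whatever method suits it best, how much accuracy must any one series give up to make the forecasts coherent?

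We call this loss the price of coherence. Our main contributions are as follows.

**The price of coherence for hierarchies.** For every hierarchy with $L$ levels, the price is of order $\log L$ (Theorem 3.2). This is also the cost of learning to combine $L$ forecasts of a single series. The number of series plays no role, and we assume no unbiasedness, stationarity, or covariance structure.

**A separation between hierarchical and grouped structures.** Across a family of aggregation structures, the price is bounded exactly when the minimal coherent adjustments involve a bounded number of series (Theorem 3.3). Hierarchies of fixed depth have this property, and large square two-way tables do not.

**Finite-sample guarantees without covariance estimation.** With $p$ moments and arbitrary dependence, the minimax excess mean squared error (MSE) per series has order $(\log L/T)^{1-2/p}$ (Theorem 4.1). For Gaussian errors with unknown covariance, we construct an ordinary reconciliation matrix whose guarantee is independent of the number of series and optimal up to a factor $\log T$ (Theorem 4.2).

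Section 2 gives the notation and reviews earlier work. Section 3 develops the procedure and its guarantees. Section 4 treats finite-sample estimation, and Section 5 concludes. All proofs are in the Electronic Companion (EC).

## 2. Background

This section defines the price of coherence and reviews the guarantees available for existing methods.

### 2.1. Notation

There are $n=n_a+n_b$ series, of which $n_a\ge1$ are aggregates and $n_b$ are bottom-level series. The observations satisfy $\mathbf y_t=S\mathbf b_t$, where the summing matrix $S\in\mathbb R^{n\times n_b}$ has no zero row and ends with the block $I_{n_b}$. Vectors in $V=\operatorname{col}(S)$ are *coherent*.

In a *hierarchy*, the series form a rooted tree, and each aggregate is the sum of its children. Its number of levels $L\ge2$ is the largest number of series on a path from the root to a leaf. The tree need not be balanced.

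In period $t$, a procedure receives input forecasts $\hat{\mathbf y}_t\in\mathbb R^n$, issues $\tilde{\mathbf y}_t\in V$, and then observes $\mathbf y_t$. The inputs may be base forecasts or the outputs of any combination methods. Write $\mathbf e_t=\mathbf y_t-\hat{\mathbf y}_t$. Logarithms are natural, and $\operatorname{clip}(x,B)$ is the point of $[-B,B]$ nearest to $x$.

**Definition 2.1 (Price of coherence).** The regret of series $j$ is
$$
\operatorname{Reg}_j(T)=\sum_{t=1}^T\big\{(y_{tj}-\tilde y_{tj})^2-(y_{tj}-\hat y_{tj})^2\big\}.
$$
The price $\kappa(S)$ is the infimum of the numbers $\kappa$ with the following property. For any scales $B_1,\dots,B_n>0$, some procedure achieves $\operatorname{Reg}_j(T)\le\kappa B_j^2$ for all $j$ and $T$, on every sequence whose errors satisfy $|e_{tj}|\le B_j$ throughout.

Each series is thus judged in its own scale, and a gain at one series cannot offset a loss at another.

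### 2.2. Linear Reconciliation with Estimated Weights

Unbiased linear reconciliation sets $\tilde{\mathbf y}_t=SP\hat{\mathbf y}_t$ with $PS=I_{n_b}$. Equivalently, $\Pi=SP$ is a projection onto $V$. If the errors have mean zero and covariance $\Sigma\succ0$, MinT uses $P=(S'\Sigma^{-1}S)^{-1}S'\Sigma^{-1}$.

Plugging in the uncentered sample covariance of $T$ independent Gaussian errors amounts to a regression on $n_a$ variables. By the standard least squares formula, this multiplies the optimal MSE by $(T-1)/(T-n_a-1)$ when $T>n_a+1$. The required sample therefore grows with the number of aggregates.

Ignoring correlations does not solve the problem. Suppose that a total has error variance 1 and that its $n_b$ components have error variance $1/n_b$. Let the component errors be perfectly correlated with each other and independent of the total's error. Weighted least squares with the true variances then gives the total an MSE of $(1+n_b)/4$.

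### 2.3. Connection Between Reconciliation and Sequential Combination

Existing guarantees that do not require a known covariance mainly concern total loss. Orthogonal projection never increases a fixed weighted sum of squared errors (van Erven and Cugliari 2015, Panagiotelis et al. 2021). Brégère and Huard (2022) combine forecasts at each series, project the results, and bound the regret averaged over series. Yang et al. (2026) bound the excess risk of a kernel forecaster for the whole vector of series. Nguyen et al. (2026) obtain coherent penalized regressions by using the same regressors and tuning parameter for every series.

Online learning offers general tools for controlling several losses at once. These include defensive forecasting (Vovk et al. 2005, Chernov and Vovk 2009) and online multiobjective optimization (Lee et al. 2022). The defensive forecasting argument adapts directly to give $\kappa(S)=O(\log n)$, and we regard that bound as the existing benchmark.

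This benchmark has three limitations. It grows with the number of series. It needs known bounds that hold for all $n$ errors simultaneously. It also does not produce a reconciliation matrix. We address all three for hierarchies.

## 3. Reconciliation with a Guarantee for Every Series

This section constructs the procedure. The idea is to divide the regret of each series among coherent adjustments that involve only a few series. Each adjustment then faces a small combination problem, and one weighted least squares fit serves all these problems at once.

### 3.1. Elementary Adjustments

Consider a total with children $X$ and $Y$, which split into $X_1,X_2$ and $Y_1,Y_2$. We can preserve coherence by adding one unit to each of $X_1$, $X$, and the total. We can instead move a unit from $X_2$ to $X_1$. Moving a unit from $Y_1$ to $X_1$ changes four series. Adding more leaves would not make any of these adjustments larger.

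**Definition 3.1 (Elementary adjustments).** A nonzero coherent vector is *elementary* if no nonzero coherent vector has a strictly smaller support, in the sense of inclusion. Let $\ell(S)$ be the largest support size of an elementary vector.

We use the following theorem of Rockafellar (1969). Every nonzero $\mathbf v\in V$ is a sum of at most $\dim V$ elementary vectors, each of whose nonzero entries has the same sign as the corresponding entry of $\mathbf v$.

**Lemma 3.1 (Size of elementary adjustments).** *A hierarchy with $L$ levels has $L\le\ell(S)\le2L-1$. A $g\times g$ table with its row, column, and grand totals has $\ell(S)\ge2g$ for $g\ge2$.*

### 3.2. Constructing a Stable Reference Reconciliation

We next need a fixed projection that does not greatly magnify errors at any series.

**Definition 3.2 (Load and width).** Given scales $B_j$, the *load* of a projection $\Pi$ onto $V$ is
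$$
\max_j\ B_j^{-1}\sum_m|\Pi_{jm}|B_m .
$$
A *decomposition* of $\Pi$ is a finite family of nonzero coherent vectors $\mathbf u_k$, each assigned a source series $m(k)$, such that for all $j,m$,
$$
\sum_{k:\,m(k)=m}u_{kj}=B_m\Pi_{jm},\qquad
\sum_{k:\,m(k)=m}|u_{kj}|=B_m|\Pi_{jm}|.
$$
Its *width* is the largest support size of any $\mathbf u_k$.

By Rockafellar's theorem, every projection has a decomposition of width at most $\ell(S)$ with at most $nn_b$ members.

For a hierarchy, we define $\Pi\mathbf f$ by two passes through the tree. At a leaf $v$, set $(\mu_v,s_v)=(f_v,B_v)$. At an aggregate $v$, let $\mu_v^+=\sum_c\mu_c$ and $s_v^+=\sum_cs_c$, where $c$ ranges over its children, and set
$$
(\mu_v,s_v)=
\begin{cases}
(f_v,B_v),&B_v\le s_v^+/2,\\
(\mu_v^+,s_v^+),&\text{otherwise}.
\end{cases}
\tag{1}
$$
Thus an aggregate keeps its direct forecast only when its error bound is at most half that of the sum of its children. The downward pass sets $(\Pi\mathbf f)_{\rm root}=\mu_{\rm root}$ and, for each child $c$ of $v$,
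$$
(\Pi\mathbf f)_c=\mu_c+\beta_c\{(\Pi\mathbf f)_v-\mu_v^+\},\qquad \beta_c=s_c/s_v^+.
\tag{2}
$$

**Proposition 3.1 (Projections with small load).** *For every hierarchy and all scales, (1)–(2) define a projection onto $V$ with load at most 8. For every $S$ and all scales, some projection has load at most $\ell(S)$.*

The first statement is a counterpart, through planar duality, of the constant-distortion tree embeddings of outerplanar graphs (Gupta et al. 2004, Emek 2011). We give a direct proof because Section 4 needs the explicit construction. A fixed projection can still lose a constant factor in every period, so its output must be corrected by learning.

### 3.3. Learning the Reconciliation Weights

Fix a projection with load at most $K$ and a decomposition of width at most $d$. To state the algorithm, divide each series $j$ by $B_j$, so that all scales equal one. Define
$$
K_j=\sum_k|u_{kj}|\in(0,K],\qquad \lambda_{jk}=\frac{|u_{kj}|}{K_j},\qquad \eta=\frac1{32K^2}.
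$$
The number $\lambda_{jk}$ is the share of series $j$ assigned to adjustment $k$.

**Algorithm 1 (Reconciliation by local combination).** Start with $R_1=\dots=R_n=0$. In each period, do the following.

1. **Choose weights.** Introduce a variable $\theta_{jk}$ whenever $u_{kj}\ne0$, and write $Z_k=\sum_je^{\theta_{jk}}$. Over the domain where all $Z_k<1$, solve
$$
\min_\theta\ -\sum_k\log(1-Z_k)
\quad\text{s.t.}\quad
\sum_k\lambda_{jk}\theta_{jk}=\eta R_j-\log(d+1)\ \text{ for all }j.
\tag{3}
$$
Let $q_j>0$ be the Lagrange multiplier for series $j$.

2. **Reconcile.** Set $f_j=(\Pi\hat{\mathbf y})_j+\operatorname{clip}(\hat y_j-(\Pi\hat{\mathbf y})_j,K)$. Issue the solution $\tilde{\mathbf y}$ of
$$
\min\ \sum_jq_j(f_j-\tilde y_j)^2
\quad\text{s.t.}\quad
\tilde{\mathbf y}=\Pi\hat{\mathbf y}+\sum_kx_k\mathbf u_k,\quad |x_k|\le1.
\tag{4}
$$

3. **Update.** After observing $\mathbf y$, set $\bar e_j=\operatorname{clip}(e_j,1)$, $\bar{\mathbf y}=\Pi\hat{\mathbf y}+\Pi\bar{\mathbf e}$, and $\mathbf z=\mathbf f-\tilde{\mathbf y}$. Add $2z_j(\bar y_j-\tilde y_j)-z_j^2/2$ to $R_j$.

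Both optimization problems are convex. The following guarantee is stated in the original units and makes no assumption on the errors.

**Theorem 3.1 (Guarantee for every series).** *Algorithm 1 is well defined in every period. Let $r_{tm}=e_{tm}-\operatorname{clip}(e_{tm},B_m)$. For every sequence of inputs and coherent observations, every $T$, and every $j$,*
$$
\operatorname{Reg}_j(T)\le32K^2B_j^2\log(d+1)+3\sum_{t=1}^T(\Pi\mathbf r_t)_j^2 .
\tag{5}
$$

The last term vanishes when the errors respect their scales. Otherwise, it is controlled by a weighted average of the squared overshoots $(r_{tm}/B_m)^2$, with total weight at most $K^2B_j^2$. No maximum over series appears.

The algorithm has a simple interpretation when $\Pi$ is bottom-up aggregation and the $\mathbf u_k$ are scaled columns of $S$. At an interior solution, (4) makes each bottom-level forecast a weighted average of its direct candidate and its ancestor-based candidates. These resemble the candidates of Li et al. (2026), except that they subtract the *reconciled* forecasts of the other bottom-level series.

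### 3.4. The Price of Coherence for Hierarchies

Taking $K=8$ and $d=2L-1$ gives the upper bound in our main result.

**Theorem 3.2 (Hierarchies).** *For every hierarchy with $L$ levels,*
$$
\frac1{40}\log L\le\kappa(S)\le2048\log(2L).
$$

The upper bound also applies when the inputs are themselves learned. Any guarantee obtained separately for a series therefore survives reconciliation, up to an additive term of order $B_j^2\log L$. We illustrate this with forecast combination.

**Corollary 3.1 (Separate combination followed by reconciliation).** *In a hierarchy with $L$ levels, let series $j$ have $M_j$ candidate forecasts, each with errors bounded by $B_j$. There is a coherent procedure whose cumulative squared error, for every $j$ and $T$, exceeds that of the best candidate for series $j$ by at most*
$$
B_j^2\{2\log M_j+2048\log(2L)\}.
$$

Order $B_j^2\log M_j$ is unavoidable even for a single series without constraints (Cesa-Bianchi and Lugosi 2006). Coherence therefore leaves the optimal order unchanged whenever $M_j\ge L$. For forecasts $h$ steps ahead, running $h$ interleaved copies multiplies these bounds by $h$.

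### 3.5. The Price of Coherence for Grouped Structures

Hierarchical and grouped series share the same population theory, but their prices differ.

**Theorem 3.3 (General structures).** *For every $S$, with $\ell=\ell(S)$,*
$$
\frac1{40}\log\ell\le\kappa(S)\le\min\{16\log n,\ 32\ell^2\log(\ell+1)\}.
$$
*In particular, $\kappa$ is bounded on a family of structures if and only if $\ell$ is bounded on that family. For a $g\times g$ table with its totals, $\kappa(S)$ has order $\log n$.*

The lower bound concerns worst-case scales. Suppose instead that each aggregate's scale is the sum of its bottom-level scales, and that each bottom-level series contributes to at most $L$ series, including itself. Bottom-up aggregation then has load 1 and width $L$. For bounded errors, Theorem 3.1 gives regret at most $32B_j^2\log(L+1)$, even in a grouped structure.

## 4. Finite-Sample Estimation

We now remove the requirement that errors be bounded. Section 4.1 assumes only moment bounds, and Section 4.2 considers Gaussian errors with a completely unknown covariance matrix.

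### 4.1. Estimation under Moment Conditions

Write $\|X\|_p=(\mathbb E|X|^p)^{1/p}$, with the usual meaning for $p=\infty$.

**Theorem 4.1 (Minimax excess MSE).** *Let $2\le p\le\infty$ and $T\ge1$.*

*(i) For every hierarchy with $L$ levels and all $\sigma_1,\dots,\sigma_n>0$, there is a procedure such that*
$$
\frac{\mathbb E\operatorname{Reg}_j(T)}T\le2240\,\sigma_j^2\min\Big\{1,\frac{\log(2L)}T\Big\}^{1-2/p}
\quad\text{for all }j
$$
*whenever $\|e_{tm}\|_p\le\sigma_m$ for all $t,m$. Dependence across series and over time is unrestricted.*

*(ii) Let $S$ be arbitrary. Suppose that, for all $\sigma_1,\dots,\sigma_n>0$, some procedure achieves $\mathbb E\operatorname{Reg}_j(T)/T\le\rho\sigma_j^2$ for all $j$ and all independent, identically distributed pairs $(\hat{\mathbf y}_t,\mathbf y_t)$ satisfying these moment bounds. Then*
$$
\rho\ge\frac1{40}\min\Big\{1,\frac{\log\ell(S)}T\Big\}^{1-2/p}.
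$$

For every hierarchy, the two bounds agree up to an absolute constant. For $p>2$, the excess MSE therefore vanishes as $T/\log L\to\infty$, regardless of how quickly $n$ grows.

### 4.2. Linear Reconciliation with Unknown Covariance

Let the base forecast errors $\mathbf e_1,\dots,\mathbf e_T$ be independent $N(\mathbf 0,\Sigma)$ vectors with $\Sigma\succ0$. We want a matrix $\hat P$ that can be used in place of the MinT matrix. Algorithm 1 is nonlinear, but three further observations suffice to linearize it without loss.

**Lemma 4.1 (Linearization from three observations).** *Let $h:\mathbb R^n\to\mathbb R$ be Lipschitz, and let $\mathbf e,\boldsymbol\xi_1,\boldsymbol\xi_2,\boldsymbol\xi_3$ be independent $N(\mathbf 0,\Sigma)$ vectors. Define*
$$
\mathbf c=\int\nabla h(\omega_1\boldsymbol\xi_1+\omega_2\boldsymbol\xi_2+\omega_3\boldsymbol\xi_3)\,d\omega,
$$
*where $d\omega$ is the uniform probability measure on the unit sphere in $\mathbb R^3$. Then $\mathbb E(\mathbf c'\mathbf e)^2\le\mathbb Eh(\mathbf e)^2$.*

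We allow the inputs to be $A\hat{\mathbf y}$ for any matrix $A$ with $AS=S$. Each row of $A$ is an unbiased combination forecast for one series, and the rows need not be coherent with each other. The choice $A=I_n$ gives the base forecasts.

**Theorem 4.2 (A reconciliation matrix with a guarantee for every series).** *There is an absolute constant $C$ with the following property.*

*(i) For every hierarchy with $L$ levels, every $A$ with $AS=S$, and every $T\ge CL$, one can construct $\hat P$ from $A$ and $\mathbf e_1,\dots,\mathbf e_T$ such that $\hat PS=I_{n_b}$ and, for all $\Sigma\succ0$ and all $j$,*
$$
\mathbb E[S\hat P\Sigma\hat P'S']_{jj}\le\Big(1+\frac{C\log(2L)\log T}{T}\Big)[A\Sigma A']_{jj}.
$$

*(ii) For every $S$, every $T\ge1$, and every estimator $\hat P$ with $\hat PS=I_{n_b}$,*
$$
\sup_{\Sigma\succ0}\max_j\frac{\mathbb E[S\hat P\Sigma\hat P'S']_{jj}}{\Sigma_{jj}}\ge1+\frac{\log\ell(S)}{12T}.
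$$

The construction estimates the $n$ marginal variances on one part of the sample and runs Algorithm 1 on another. It then averages the resulting rules and applies Lemma 4.1.

The matrix $A$ may be estimated from an independent sample. Each series can thus have its own candidates, covariance shrinkage, and weight penalty. Theorem 4.2(i) transfers the accuracy of all these separate combinations to one coherent forecast. In this sense, it extends the separability of MinT to regularized finite-sample estimation.

## 5. Conclusion

Reconciling a hierarchy with $L$ levels costs each series the same order of regret as combining $L$ forecasts of that series. The width of the hierarchy does not matter. Grouped structures can be harder because their elementary adjustments can involve many series.

Three matters remain open. Our constants are not optimized and are too large to give useful numerical guarantees at typical sample sizes, and we have not evaluated the procedure empirically. The Gaussian upper and lower bounds differ by a factor $\log T$. Finally, we have not determined whether $\kappa(S)$ has order $\log\ell(S)$ for every grouped structure.

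---

# Electronic Companion

## EC.1. Proofs of Theoretical Results

### EC.1.1. Proof of Lemma 3.1

Each column of $S$ is elementary, because its support contains just one bottom-level series. In a hierarchy, the column of a deepest leaf has $L$ nonzero entries, so $\ell(S)\ge L$.

For the upper bound, take a nonzero coherent vector and a node $j$ of least depth in its support. Every nonzero aggregate has a nonzero child, so we can descend from $j$ to a leaf $i$ within the support. If $j$ is the root, the support contains that of column $i$ of $S$. Otherwise, the parent of $j$ is zero, so $j$ has a nonzero sibling. Descend from that sibling to a leaf $i'$. The difference of columns $i$ and $i'$ is supported on the two descents. An elementary vector therefore has at most $\max\{L,2L-2\}\le2L-1$ nonzero entries.

In the table, put $1$ in cell $(i,i)$ and $-1$ in cell $(i,i+1)$ for each $i$, with indices modulo $g$. All totals vanish. Any coherent vector supported on these $2g$ cells has zero row and column sums and is therefore a multiple of this vector. Hence it is elementary. ∎

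### EC.1.2. Proof of Proposition 3.1: Projections with Small Load

*Hierarchies.* The map (1)–(2) is linear. Its output is coherent because the $\beta_c$ of siblings sum to one, and it fixes coherent inputs. Also, $s_v\le2B_v$ for every $v$.

Fix $j$ and $\mathbf f$. Let $U$ be the maximum of $|\mu_v|/s_v$ and $|\mu_v^+|/s_v^+$ over the path from the root to $j$, omitting the second ratio at a leaf. We claim that
$$
|(\Pi\mathbf f)_v-\mu_v|\le3s_vU
$$
along this path. The claim holds at the root. Suppose that it holds at an aggregate $v$. In the second case of (1), it says that $|(\Pi\mathbf f)_v-\mu_v^+|\le3s_v^+U$. In the first case, $s_v\le s_v^+/2$, so
$$
|(\Pi\mathbf f)_v-\mu_v^+|\le(3s_v+s_v+s_v^+)U\le3s_v^+U.
$$
Equation (2) now gives the claim at the next node. Consequently,
$$
|(\Pi\mathbf f)_j|\le4s_jU\le8B_jU.
\tag{EC.1}
$$
If $|f_m|\le B_m$ for all $m$, induction on (1) gives $U\le1$. Choosing $f_m=B_m\operatorname{sign}(\Pi_{jm})$ proves the load bound.

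*General structures.* Rescale the series so that $B_j=1$. For each set $I$ of $n_b$ independent rows of $S$, let $\Pi^I\mathbf f=SS_I^{-1}\mathbf f_I$. Its column $m\in I$ spans the one-dimensional space of coherent vectors vanishing on $I\setminus\{m\}$. That column is therefore elementary. The other columns are zero.

Given a positive probability vector $\boldsymbol\alpha$, choose $I$ to maximize $|\det S_I|\prod_{m\in I}\alpha_m$. Replacing row $m$ by row $j$ multiplies the absolute determinant by $|\Pi^I_{jm}|$. Hence $\alpha_j|\Pi^I_{jm}|\le\alpha_m$, and
$$
\sum_j\alpha_j\sum_m|\Pi^I_{jm}|\le\ell(S)\sum_{m\in I}\alpha_m\le\ell(S).
$$
By continuity, such an $I$ exists for every probability vector $\boldsymbol\alpha$. The minimax theorem gives a distribution over $I$ for which $\mathbb E\sum_m|\Pi^I_{jm}|\le\ell(S)$ for every $j$. The projection $\mathbb E\,\Pi^I$ has the required load. ∎

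### EC.1.3. Proof of Theorem 3.1: Guarantee for Every Series

We work in units in which $B_j=1$. Row $j$ of $\Pi$ is nonzero because $\Pi S=S$, so $K_j>0$. We show by induction that (3) is feasible. Initially, $\theta_{jk}=-\log(d+1)$ is feasible.

*Step 1 (The weights).* Feasible variables are negative, and the equality constraints then bound them from below. The objective diverges as any $Z_k$ approaches one. A minimizer thus exists in the open domain, and it is unique by strict convexity. The Lagrange conditions are
$$
e^{\theta_{jk}}=(1-Z_k)\,q_j\lambda_{jk}.
\tag{EC.2}
$$
In particular, $q_j>0$.

*Step 2 (The forecast).* Let $\mathbf x$ be any minimizer in (4). Since $\bar e_{m(k)}\in[-1,1]$, optimality in coordinate $k$ gives
$$
(\bar e_{m(k)}-x_k)\sum_jq_ju_{kj}z_j\le0.
\tag{EC.3}
$$
The numbers $f_j$, $\tilde y_j$, and $\bar y_j$ all lie within $K$ of $(\Pi\hat{\mathbf y})_j$. In particular, $|z_j|\le2K$.

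*Step 3 (Dividing the regret).* For $u_{kj}\ne0$, define
$$
\Delta_{jk}=2K_j\operatorname{sign}(u_{kj})\,z_j(\bar e_{m(k)}-x_k)-z_j^2/2.
$$
The decomposition gives $\bar{\mathbf y}-\tilde{\mathbf y}=\sum_k(\bar e_{m(k)}-x_k)\mathbf u_k$. Hence $\sum_k\lambda_{jk}\Delta_{jk}$ is exactly the increment of $R_j$. The variables $\theta_{jk}+\eta\Delta_{jk}$ therefore satisfy the next period's equality constraints.

*Step 4 (Preserving feasibility).* Put
$$
v_{jk}=2\eta K_j\operatorname{sign}(u_{kj})\,z_j(\bar e_{m(k)}-x_k).
$$
Then $|v_{jk}|\le4\eta K|z_j|\le1/4$ and $v_{jk}^2\le\eta z_j^2/2$. Since $e^{v-v^2}\le1+v$ for $v\ge-1/2$, we have $e^{\eta\Delta_{jk}}\le1+v_{jk}$. Using (EC.2) and then (EC.3),
$$
\sum_je^{\theta_{jk}+\eta\Delta_{jk}}
\le Z_k+2\eta(1-Z_k)(\bar e_{m(k)}-x_k)\sum_jq_ju_{kj}z_j
\le Z_k<1.
$$
This completes the induction. Because feasible variables are negative, the equality constraints imply, at all times,
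$$
R_j<\eta^{-1}\log(d+1).
\tag{EC.4}
$$

*Step 5 (Returning to the actual loss).* Since $\Pi\mathbf y=\mathbf y$, we have $\mathbf y=\bar{\mathbf y}+\Pi\mathbf r$. Fix $j$, write $c=(\Pi\mathbf r)_j$, and suppress the subscript. The number $f$ is the projection of $\hat y$ onto an interval containing $\bar y$, so $(\bar y-\hat y)^2\ge(\bar y-f)^2+(f-\hat y)^2$. Therefore,
$$
\begin{aligned}
(y-\tilde y)^2-(y-\hat y)^2
&=(\bar y-\tilde y)^2-(\bar y-\hat y)^2+2c(\hat y-\tilde y)\\
&\le2z(\bar y-\tilde y)-z^2-(\hat y-f)^2+2cz+2c(\hat y-f)\\
&\le2z(\bar y-\tilde y)-z^2/2+3c^2.
\end{aligned}
$$
Sum over periods, apply (EC.4), and restore the original units. ∎

### EC.1.4. Proof of Theorem 4.1: Minimax Excess MSE

**Part (i).** If $T<\log(2L)$, use the fixed projection (1)–(2) with scales $\sigma_j$. Minkowski's inequality bounds its MSE by $64\sigma_j^2$.

Otherwise, run Algorithm 1 with $B_j=\tau\sigma_j$, where $\tau=(T/\log(2L))^{1/p}$. For $p=\infty$, we have $\tau=1$ and $\mathbf r_t=\mathbf 0$, so (5) gives the result. For finite $p$,
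$$
\mathbb Er_{tm}^2\le\frac{\mathbb E|e_{tm}|^p}{B_m^{p-2}}\le\sigma_m^2\tau^{2-p}.
$$
Minkowski's inequality and the load bound give $\mathbb E(\Pi\mathbf r_t)_j^2\le64\sigma_j^2\tau^{2-p}$. By (5), the average regret is at most $(2048+192)\sigma_j^2\tau^{2-p}$, as claimed.

**Part (ii).** We embed the classical halving lower bound for expert advice in an elementary adjustment.

*Step 1 (Reduction to one dimension).* Let $\mathbf u$ be elementary with support $I$ of size $\ell=\ell(S)$. Every coherent vector vanishing outside $I$ is a multiple of $\mathbf u$. There is consequently a constant $C_S$ such that
$$
\operatorname{dist}(\mathbf v,\mathbb R\mathbf u)\le C_S\|\mathbf v_{I^c}\|\qquad(\mathbf v\in V).
\tag{EC.5}
$$
Take $\sigma_j=|u_j|$ on $I$ and $\sigma_j=\delta$ elsewhere. Write $G_t\mathbf u$ for the orthogonal projection of $\tilde{\mathbf y}_t$ onto $\mathbb R\mathbf u$.

*Step 2 (The distributions).* Set
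$$
k_0=\lceil\log_2\ell\rceil,\qquad \phi=\min\{1,k_0/(2T)\},\qquad H=\phi^{-1/p}/2.
$$
Fix a hidden index $J\in I$. Each period is independently *active* with probability $\phi$. In an inactive period, all inputs and observations are zero. In an active period, draw independent uniform signs $\epsilon_j$ for $j\in I$, and set
$$
\hat y_{tj}=H\epsilon_ju_j\ \ (j\in I),\qquad \hat y_{tj}=0\ \ (j\notin I),\qquad \mathbf y_t=H\epsilon_J\mathbf u.
$$
Write $\mathbf y_t=Y_t\mathbf u$ in either case. The moment bounds hold, and the inputs are exact at $J$ and outside $I$.

Apply the assumed guarantee at these series and use (EC.5). For every $J$,
$$
\frac1T\sum_t\mathbb E(Y_t-G_t)^2\le\rho\,(1+O(\delta))^2,
\tag{EC.6}
$$
where the implied constant depends only on $S$ and $\mathbf u$.

*Step 3 (The Bayes risk).* Draw $J$ uniformly from $I$. Given the past, it is uniform on the $N$ indices whose signs have always been correct. In an active period, any forecast of $Y_t$ has expected squared error at least $H^2(1-1/N)$.

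By Markov's inequality, with probability at least $1/2$ the number $k$ of earlier active periods is less than $k_0$. In that case $2^k\le\ell-1$, so
$$
\Pr(N\ge2\mid k)=1-(1-2^{-k})^{\ell-1}\ge1-e^{-1}.
$$
Thus, in every period,
$$
\mathbb E(Y_t-G_t)^2\ge\frac{1-e^{-1}}{4}\,\phi H^2
=\frac{1-e^{-1}}{16}\,\phi^{1-2/p}
\ge\frac1{40}\min\Big\{1,\frac{\log\ell}T\Big\}^{1-2/p}.
$$
The last step uses $\phi\ge0.72\min\{1,(\log\ell)/T\}$. This bound does not depend on $\delta$. Average (EC.6) over $J$ and let $\delta\to0$. ∎

### EC.1.5. Proofs of Theorems 3.2 and 3.3 and Corollary 3.1

Theorem 4.1(ii), with $p=\infty$ and $T\ge\log\ell(S)$, gives $\kappa(S)\ge(\log\ell(S))/40$. Theorem 3.1 and Proposition 3.1 give $\kappa(S)\le32\ell^2\log(\ell+1)$ in general. With Lemma 3.1, they also give $\kappa(S)\le2048\log(2L)$ for hierarchies.

The bound $16\log n$ is the defensive forecasting argument, which we include for completeness. Rescale so that $B_j=1$, and set $q_j=\exp\{\operatorname{Reg}_j(t-1)/16\}$. Choose $\tilde{\mathbf y}$ to minimize $\sum_jq_j(\hat y_j-\tilde y_j)^2$ over coherent vectors with $|\hat y_j-\tilde y_j|\le1$ for all $j$. This convex set contains $\mathbf y$. With $\mathbf z=\hat{\mathbf y}-\tilde{\mathbf y}$ and $v_j=z_j(y_j-\tilde y_j)/8$, optimality gives $\sum_jq_jv_j\le0$.

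Moreover, $|v_j|\le1/4$ and $v_j^2\le z_j^2/16$. The next weight is therefore $q_je^{v_j-z_j^2/16}\le q_j(1+v_j)$. Hence $\sum_jq_j\le n$ at all times, which proves the bound. For the table, use $n=(g+1)^2$ and Lemma 3.1.

For the corollary, combine the candidates of series $j$ by exponential weights with learning rate $1/(2B_j^2)$. The function $x\mapsto\exp\{-(y-x)^2/(2B_j^2)\}$ is concave on $|y-x|\le B_j$, so this combination has regret at most $2B_j^2\log M_j$ (Cesa-Bianchi and Lugosi 2006, Proposition 3.1). Its errors remain bounded by $B_j$. Use these combinations as the inputs to Algorithm 1. ∎

### EC.1.6. Proof of Lemma 4.1: Linearization

A linear change of variables reduces the claim to $\Sigma=I_n$. For each $\omega$, the argument of $\nabla h$ is standard Gaussian. The integral is therefore defined almost surely, by Rademacher's and Fubini's theorems.

Let $h=\sum_{k\ge0}h_k$ be the Hermite expansion. For jointly standard Gaussian vectors $\mathbf X,\tilde{\mathbf X}$ with cross-covariance $\varrho I_n$, the standard Hermite identities (Nourdin and Peccati 2012) give
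$$
\mathbb E\,\nabla h(\mathbf X)'\nabla h(\tilde{\mathbf X})=\sum_{k\ge1}k\varrho^{k-1}\|h_k\|_2^2.
$$
The series converges absolutely because $\sum_kk\|h_k\|_2^2=\mathbb E\|\nabla h(\mathbf X)\|^2<\infty$.

The inner product $\varrho$ of two independent uniform points on the sphere in $\mathbb R^3$ is uniform on $[-1,1]$. Thus $\mathbb E[k\varrho^{k-1}]$ equals 1 for odd $k$ and 0 for even $k$. It follows that
$$
\mathbb E(\mathbf c'\mathbf e)^2=\mathbb E\|\mathbf c\|^2=\sum_{k\text{ odd}}\|h_k\|_2^2\le\mathbb Eh(\mathbf e)^2. \qquad ∎
$$

### EC.1.7. Proof of Theorem 4.2, Part I: The Upper Bound

Put $\sigma_j^2=[A\Sigma A']_{jj}$, which is positive because $AS=S$. Divide the sample into two blocks of $N=\lfloor(T-3)/2\rfloor$ observations, and reserve three more. For a large enough $C$, we have $N\ge512L$.

Let $\hat\sigma_j^2$ be the mean of $(A\mathbf e_t)_j^2$ over the first block, and set
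$$
X_j=\hat\sigma_j/\sigma_j,\qquad W_j=X_j^{-1}\mathbf 1\{X_j<1/2\}.
$$
Each $NX_j^2$ is $\chi_N^2$, with arbitrary dependence across $j$. Let $\Pi$ be the projection (1)–(2) with scales $\hat\sigma_j$. The following lemma shows that underestimated scales are harmless, without a union bound over the series.

**Lemma EC.1 (Estimated scales).** *For every $j$,*
$$
\Big\|\sum_m|\Pi_{jm}|\hat\sigma_mW_m\Big\|_2\le\frac{\sigma_j}{\sqrt N}.
$$

*Proof. Step 1 (A bound along paths).* Define $U_v=W_v+\sum_c\beta_cU_c$, with an empty sum at a leaf. Apply (1) to the vector $f_m=\operatorname{sign}(\Pi_{jm})\hat\sigma_mW_m$. Induction gives $|\mu_v|\le s_vU_v$ and $|\mu_v^+|\le s_v^+U_v$. By (EC.1),
$$
\sum_m|\Pi_{jm}|\hat\sigma_mW_m\le8\sigma_jX_j\sum_vU_v,
\tag{EC.7}
$$
where $v$ ranges over the path from the root to $j$.

*Step 2 (Comparison with deterministic shares).* Define $\gamma_v=\sigma_v$ at leaves and $\gamma_v=\min\{\sigma_v,\sum_c\gamma_c\}$ at aggregates. Put $\beta_c^0=\gamma_c/\sum_{c'}\gamma_{c'}$, where the sum is over $c$ and its siblings. Let $D_v=s_v/\gamma_v$ and $\nu=8L$.

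Since $\nu$ is even and $\nu\le N/2$, the formulas for chi-square moments give $\|X_v\|_\nu\le\sqrt2$ and $\|X_v^{-1}\|_\nu\le\sqrt2$. At a leaf, $D_v=X_v$. At an aggregate, (1) implies
$$
\min\{\hat\sigma_v,s_v^+\}\le s_v\le\min\{2\hat\sigma_v,s_v^+\}.
$$
If $\gamma_v=\sigma_v$, then $D_v\le2X_v$. Otherwise, $D_v\le\sum_c\beta_c^0D_c$. These cases are deterministic, so induction gives $\|D_v\|_\nu\le2\sqrt2$.

The lower bound on $s_v$ and Jensen's inequality give
$$
D_v^{-\nu}\le X_v^{-\nu}+\sum_c\beta_c^0D_c^{-\nu}.
$$
Hence $\|D_v^{-1}\|_\nu\le\sqrt2\,L^{1/\nu}$. Jensen's inequality also gives $\beta_c/\beta_c^0\le D_c\sum_{c'}\beta_{c'}^0D_{c'}^{-1}$. By the Cauchy–Schwarz inequality,
$$
\|\beta_c/\beta_c^0\|_{4L}\le4L^{1/(8L)}\le5.
$$

*Step 3 (Summation).* The chi-square Chernoff bound gives $\Pr(X_m<1/2)\le e^{-N/4}$. Thus
$$
\|W_m\|_8\le\|X_m^{-1}\|_{16}\,e^{-N/64}\le\sqrt2\,e^{-N/64}.
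$$
Expand $U_v$ as a sum over the nodes $m$ in the subtree of $v$. Each term is $W_m$ times the product of the $\beta_c$ along the path from $v$ to $m$. The corresponding products of the $\beta_c^0$ sum to at most $L$.

Apply Hölder's inequality with exponent 8 for $X_j$, exponent 8 for $W_m$, and exponent $4L$ for each of the at most $L$ ratios $\beta_c/\beta_c^0$. The right side of (EC.7) then has $L^2$ norm at most $16L^25^Le^{-N/64}\sigma_j$. Finally, $16L^25^L\le e^{4L}\le e^{N/128}$ and $e^{-N/128}\le N^{-1/2}$. ∎

We now construct $\hat P$.

*Step 1 (The sequential rules).* Run Algorithm 1 on the second block with inputs $A\hat{\mathbf y}_t$, $K=8$, $d=2L-1$, and $B_j=\tau\hat\sigma_j$, where $\tau^2=8\log N$. Multiplying all scales by $\tau$ does not change $\Pi$.

In normalized units, an input error vector $\mathbf a$ produces the reconciled error
$$
\Pi\mathbf a-\operatorname{Proj}_t\big(\operatorname{clip}(\Pi\mathbf a-\mathbf a,K)\big).
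$$
Here clipping is coordinatewise, and $\operatorname{Proj}_t$ is the $q$-weighted projection onto $\{\sum_kx_k\mathbf u_k:|x_k|\le1\}$. The updates likewise depend only on the errors. Substitute $\mathbf a=A\mathbf e$, restore the original units, and call the resulting map $\mathbf h_t(\mathbf e)$. This map is Lipschitz, takes values in $V$, and satisfies
$$
\mathbf h_t(\mathbf e+\mathbf v)=\mathbf h_t(\mathbf e)+\mathbf v\qquad(\mathbf v\in V).
$$
The average $\bar{\mathbf h}$ of the $N$ maps has the same properties.

*Step 2 (Their risk).* Each $\mathbf h_t$ is determined before $\mathbf e_t$ is observed. For an independent error vector $\mathbf e$, convexity and (5) give
$$
\mathbb E\bar h_j(\mathbf e)^2\le\sigma_j^2+\frac{2048\,\tau^2\sigma_j^2\log(2L)}N+3\,\mathbb E(\Pi\mathbf r)_j^2,
\tag{EC.8}
$$
where $\mathbf r$ is the overshoot of $A\mathbf e$.

A standard normal variable $Z$ satisfies $\mathbb E(|Z|-x)_+^2\le e^{-x^2/2}$ for $x\ge0$. Conditional on the first block, the $L^2$ norm of $r_m$ is therefore at most
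$$
\sigma_me^{-\tau^2X_m^2/4}\le\frac{2\hat\sigma_m}{\sqrt N}+\hat\sigma_mW_m.
$$
Minkowski's inequality, the load bound, and Lemma EC.1 yield $\|(\Pi\mathbf r)_j\|_2\le17\sigma_j/\sqrt N$. The right side of (EC.8) is thus at most $\sigma_j^2\{1+C\log(2L)\log T/T\}$.

*Step 3 (Linearization).* Average the Jacobian of $\bar{\mathbf h}$ as in Lemma 4.1, using the three reserved observations. Wherever it exists, the Jacobian has range in $V$ and fixes $V$. Its average therefore equals $S\hat P$ for a matrix $\hat P$ with $\hat PS=I_{n_b}$. Apply Lemma 4.1 to each coordinate, conditional on the two blocks. This gives
$$
\mathbb E[S\hat P\Sigma\hat P'S']_{jj}\le\mathbb E\bar h_j(\mathbf e)^2,
$$
which proves part (i). ∎

### EC.1.8. Proof of Theorem 4.2, Part II: The Lower Bound

We embed a standard aggregation lower bound, as in Tsybakov (2003). Take $\mathbf u$ and $I$ as in (EC.5), and put $\varepsilon^2=(\log\ell)/(3T)$. In each period, draw independent standard normal variables $\xi$, $(x_j)_{j\in I}$, and $(\zeta_j)_{j\le n}$. For a hidden $J\in I$, set
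$$
Y=\xi+\varepsilon x_J,\qquad \mathbf y=Y\mathbf u,\qquad
\hat y_j=\varepsilon x_ju_j\mathbf 1\{j\in I\}-\delta\zeta_j.
$$
The errors are centered Gaussian with $\Sigma\succ0$. Also, $\Sigma_{JJ}=u_J^2+\delta^2$, and $\Sigma_{jj}=\delta^2$ for $j\notin I$.

Suppose that the supremum in the theorem is $\rho<\infty$. In a new period, let $G\mathbf u$ be the orthogonal projection of $S\hat P\hat{\mathbf y}$ onto $\mathbb R\mathbf u$. As in (EC.6), we have $\mathbb E(Y-G)^2\le\rho(1+O(\delta))^2$ for every $J$.

Draw $J$ uniformly, and let $(\alpha_j)$ be its posterior distribution given all the training variables $(Y,\mathbf x,\boldsymbol\zeta)$. Then
$$
\mathbb E(Y-G)^2\ge1+\varepsilon^2(1-\pi),\qquad \pi=\mathbb E\sum_j\alpha_j^2.
$$
Here $\pi$ is the probability that a draw from the posterior equals $J$.

Comparison with the model $Y=\xi$ bounds the mutual information between $J$ and the training data by $T\varepsilon^2/2=(\log\ell)/6$. Fano's inequality gives $\operatorname{kl}(\pi,1/\ell)\le(\log\ell)/6$, where $\operatorname{kl}$ is the binary relative entropy.

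For $\ell\ge3$,
$$
\operatorname{kl}(3/4,1/\ell)\ge\tfrac34\log\ell-0.563>\tfrac16\log\ell.
$$
For $\ell=2$, we have $\operatorname{kl}(3/4,1/2)>0.13>(\log2)/6$. Hence $\pi\le3/4$. Letting $\delta\to0$ yields
$$
\rho\ge1+\frac{\varepsilon^2}4=1+\frac{\log\ell}{12T}. \qquad ∎
$$
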